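\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\it #1---}}
{\par\hfill$\square$\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ddc}{dd^c}
\newcommand{\G}{\mathcal{G}}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tq}{\widetilde q}

\title{Volume growth of meromorphic maps\\ at an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a meromorphic map from a punctured ball of $\C^k$, $k\geq 2$, to a
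compact complex manifold $X$, and let $V(r)$ be the volume of the image of
$\{r<|z|<1\}$, counted with multiplicity. Ivashkovich conjectured that
$V(r)=O(\log^{k/(k-1)}(1/r))$ whenever $X$ carries a strictly positive
$\ddc$-closed $(k-1,k-1)$-form, and in particular whenever $\dim X=k$.
We prove the equidimensional statement in a sharp form and disprove the general
one.
{\it
\begin{enumerate}
\item[{\rm 1.}] If $\dim X=k$, then either $V$ is bounded or
$$c\log\log(1/r)\leq V(r)\leq C\log(1/r)$$
for small $r$. Both extreme rates occur in every dimension.
\item[{\rm 2.}] There is an injective holomorphic immersion of a punctured ball
of $\C^2$ in a compact fourfold with a pluriclosed metric such that
$V(r)\geq c\log^3(1/r)$.
\item[{\rm 3.}] The conjectured bound holds if the Jacobian of $f$ is bounded by
a power of $1/|z|$. For $k=2$ the exponent is then optimal.
\end{enumerate}
}
\end{abstract}

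\noindent
{\bf Keywords:} meromorphic map, essential singularity, Gauduchon metric,
plurisubharmonic function, Kato manifold.
\\
{\bf Mathematics Subject Classification:} 32H04, 32H30, 32D15, 32J18, 32U05.

\section{Introduction}

A meromorphic function of one variable may grow arbitrarily fast near an isolated
singularity. In dimension $k\geq 2$ such singularities are removable for
meromorphic functions, by Levi's theorem, and more generally for maps to compact
K\"ahler manifolds, by the theorems of Griffiths \cite{Griffiths} and Siu
\cite{Siu}. They reappear when the target is not K\"ahler. The simplest example is
the projection of $\C^k\setminus\{0\}$ onto the Hopf manifold
$(\C^k\setminus\{0\})/(z\sim 2z)$. It is then natural to ask how large an
essential singularity can be.

The problem considered here is the following. Let $B_r$ be the ball of radius $r$
centred at $0$ in $\C^k$, $k\geq2$, and let $B_r^*:=B_r\setminus\{0\}$. Let $X$ be
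a compact connected complex manifold with a Hermitian form $\omega$. For a
meromorphic map $f:B_2^*\to X$, put
$$V(r):=\int_{r<|z|<1}f^*\omega^k .$$
We want to know the order of growth of $V(r)$ as $r\to0$. It depends only on the
germ of $f$ at $0$. It does not change if we use another metric, or polydiscs
instead of balls. For the Hopf projection, $V(r)$ is a multiple of $\log(1/r)$.

Following Ivashkovich, we say that $X$ belongs to the class $\G_{k-1}$ if it
carries a strictly positive $(k-1,k-1)$-form $\Omega$ with $\ddc\Omega=0$. By
Gauduchon's theorem \cite{Gauduchon}, this class contains all compact manifolds of
dimension $k$. The class $\G_1$ consists of the manifolds with a pluriclosed
metric. In \cite[Question 7.4]{Iv2}, Ivashkovich proposed the estimate
\begin{equation}\label{conj}
V(r)=O\Big(\log^{\frac{k}{k-1}}\frac1r\Big)\qquad\mbox{for all }X\in\G_{k-1},
\end{equation}
and he singled out the case $\dim X=k$.

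Earlier work concerns removability and the integrals of lower degree.
Ivashkovich \cite{Iv1} showed that, for targets in $\G_1$, the only obstruction to
extension is a three-sphere whose image is not homologous to zero. Maps between
threefolds were studied by Ivashkovich and Shiffman \cite{IS}. The theorem of
Dabbek, Elkhadhra and El Mir \cite{DEE} implies that $f^*\Omega$ has finite mass
near $0$. The closest results are those of Neji \cite{Neji}. For $k=2$,
$X\in\G_1$ and $f$ holomorphic, he determines the logarithmic growth of the areas
of the images of parallel discs, and shows that $f$ extends if and only if $V$ is
bounded. He asks whether $V(r)\geq c\log(1/r)$ in the remaining case
\cite[Question 8.3]{Neji}. To our knowledge, no general upper bound for $V$ was
known, even when $\dim X=k$. The difficulty is that the form $f^*\omega$ is not
closed, so that the integral of its top power cannot be read on the boundary.

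In Section 2 we treat all targets in $\G_{k-1}$. Let $J$ be the real Jacobian of
$f$. We show that the integral of $f^*\omega^k$ over $\{J<t\}$ is
$O(\log^{k/(k-1)}t)$ (Theorem \ref{thm-jac}). Thus the exponent in (\ref{conj}) is
valid when the singularity is filtered by the size of the Jacobian. In particular,
(\ref{conj}) holds if $J$ grows at most like a power of $1/|z|$. The proof solves
an auxiliary Monge--Amp\`ere equation and uses the arithmetic-geometric mean
inequality. This device comes from the work of Demailly \cite{Demailly}, Chiose
\cite{Chiose} and Popovici \cite{Popovici}.

Section 3 deals with the case $\dim X=k$. Without any hypothesis on $f$ or $X$, we
prove that $V$ is either bounded or lies between $c\log\log(1/r)$ and
$C\log(1/r)$ (Theorem \ref{thm-equi}). This gives (\ref{conj}) with the exponent
$1$. We lift $f$ to an infinite cyclic covering of $X$ and show that the lift has
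finite degree over one end. We then sum plurisubharmonic (p.s.h.) functions over
its fibres. The use of these direct images, and the compactness argument that
turns the maximum principle into a strict contraction, are taken from Dinh and
Sibony \cite[Lemme 3.2.2 and Proposition 3.2.5]{DS}. Their maps are proper. Ours
are not, so the finiteness of the degree has to be proved.

Section 4 contains the examples. The main one shows that (\ref{conj}) is false for
$k=2$: a map to a product of two parabolic Inoue surfaces satisfies
$V(r)\geq c\log^3(1/r)$ (Theorem \ref{thm-counter}). The other examples show that
both bounds of Section 3 are sharp, that the exponent of Section 2 is sharp for
$k=2$, and that Neji's question has a negative answer. We do not decide whether
(\ref{conj}) holds under the additional restriction $\dim X>k\geq3$.

\section{Targets with a pluriclosed form}

In this section $X$ has arbitrary dimension. We fix the notation, prove an
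inequality for positive forms on the graph of $f$, and deduce a bound for the
volume in terms of the Jacobian.

\subsection{Definitions and a mass inequality}

We put $d^c:=\frac{i}{2\pi}(\overline\partial-\partial)$. A real $(k-1,k-1)$-form
is {\it positive} (resp.\ {\it strictly positive}) if its restriction to every
complex tangent $(k-1)$-plane is non-negative (resp.\ a volume form). The letters
$c$ and $C$ denote positive constants. They may depend on $f$, $X$ and the chosen
forms, and may change from line to line.

Let $I\subset B_2^*$ be the indeterminacy set of $f$. It has codimension at least
$2$. Resolving the singularities of the graph, we get a connected manifold $Y$, a
proper modification $p:Y\to B_2^*$ which is an isomorphism over
$B_2^*\setminus I$, and a holomorphic map $q:Y\to X$ with $q=f\circ p$. Functions
on $B_2^*$ are regarded as functions on $Y$. Since $k\geq2$, the set
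$B_2^*\setminus I$ is simply connected. Its fundamental group surjects onto that
of $Y$, so $Y$ is simply connected.

Fix a smooth function $\chi=\chi(|z|)$ with values in $[0,1]$, equal to $1$ for
$|z|\leq1/2$ and to $0$ for $|z|\geq1$. The {\it shell}
$$\Sigma:=\{1/2\leq|z|\leq1\}\subset Y$$
is compact.

We shall use the following compactness theorem \cite[Theorem 3.2.12]{Hormander}.
On a connected manifold, a sequence of negative p.s.h.\ functions either tends
locally uniformly to $-\infty$ or has a subsequence converging in $L^1_\loc$.

For a bounded continuous p.s.h.\ function $u\geq0$ on $B_2$ and $\epsilon>0$, put
\begin{equation}\label{trunc}
u_\epsilon:=\max(u+\epsilon\log|z|,\,0).
\end{equation}
This function is p.s.h., vanishes near the origin, and tends to $u$ locally
uniformly on $Y$ as $\epsilon\to0$. For $|z|\leq1$ we have
$0\leq u_\epsilon\leq u$. Such truncations are classical in the extension theory
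of currents, see \cite{Sibony,DEE}.

\begin{lemma}\label{lem-mass}
Let $\Theta$ be a smooth positive $(k-1,k-1)$-form on $Y$ with $\ddc\Theta\leq0$.
Put $\Xi:=\ddc(\chi\Theta)-\chi\,\ddc\Theta$, which is a smooth form supported in
$\Sigma$. Then for every bounded continuous p.s.h.\ function $u\geq0$ on $B_2$,
$$\int_Y\chi\,\ddc u\wedge\Theta+\int_Y\chi u\,(-\ddc\Theta)\leq\int_Yu\,\Xi .$$
\end{lemma}

\begin{proof}
The supports of $u_\epsilon$ and $\chi$ meet in a compact subset of $Y$. We may
therefore integrate by parts, and we get
$$\int_Y\chi\,\ddc u_\epsilon\wedge\Theta+\int_Y\chi u_\epsilon\,(-\ddc\Theta)
=\int_Yu_\epsilon\,\Xi .$$
The right-hand side tends to $\int u\,\Xi$. The left-hand side is the mass of a
positive measure, which converges weakly on $Y$ to the corresponding measure for
$u$. The mass is lower semicontinuous under weak convergence.
\end{proof}

\subsection{Volume and Jacobian}

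Let $\Omega$ be a strictly positive $(k-1,k-1)$-form on $X$ with $\ddc\Omega=0$.
After multiplying it by a constant, we may assume that $\Omega-\omega^{k-1}$ is
positive. Put $T:=q^*\Omega$ and define the {\it period}
\begin{equation}\label{period}
\tau:=\int_Y\ddc(\chi T)=\int_Yd\chi\wedge q^*(d^c\Omega).
\end{equation}
The two integrals are equal because
$\ddc(\chi T)=d(d^c\chi\wedge T)+d\chi\wedge d^cT$. Lemma \ref{lem-mass} with $u=1$
shows that $\tau\geq0$. If $d^c\Omega$ is exact on $X$, then $\tau=0$ by Stokes'
formula, since $d\chi$ has compact support in $Y$.

The {\it Jacobian} of $f$ is the smooth function $J\geq0$ on $B_2^*\setminus I$
defined by $f^*\omega^k=J\,d\Leb$.

\begin{theorem}\label{thm-jac}
Let $X\in\G_{k-1}$ be compact and let $f:B_2^*\to X$ be meromorphic. There is
$C>0$ such that, for all $t\geq2$,
$$\int_{\{0<|z|<1,\ J<t\}}f^*\omega^k\leq C\,(1+\tau\log t)^{\frac{k}{k-1}} .$$
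\end{theorem}

Let $\omega_0$ be the Fubini--Study form on $\P^k$. It is equal to
$\frac12\ddc\log(1+|z|^2)$ on $\C^k$, and $\int\omega_0^k=1$. We need two results.
\begin{enumerate}
\item (Yau \cite{Yau}) For every smooth volume form $\mu>0$ of mass $1$ on $\P^k$,
there is a smooth function $\varphi$ with $\omega_0+\ddc\varphi>0$,
$(\omega_0+\ddc\varphi)^k=\mu$ and $\max\varphi=0$.
\item (H\"ormander, Tian \cite[Proposition 2.1]{Tian}) There are $\alpha,C>0$ such
that $\int e^{-\alpha\varphi}\omega_0^k\leq C$ for all smooth $\varphi$ with
$\omega_0+\ddc\varphi\geq0$ and $\max\varphi=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-jac}]
The shell contributes a finite amount, so we may restrict to $|z|<1/2$. Let
$\zeta$ be a smooth function with values in $[0,1]$ and compact support in the
open set $\{z\in B_{1/2}^*\setminus I:\ J(z)<t\}$. Put $\beta:=f^*\omega$ and
define $A\geq1$ by $A^k=1+\int\zeta\beta^k$. It is enough to show that
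$A^{k-1}\leq C(1+\tau\log t)$, with $C$ independent of $\zeta$ and $t$.

Apply Yau's theorem to $\mu:=A^{-k}(\omega_0^k+\zeta\beta^k)$ and put
$$v:=\varphi+\tfrac12\log(1+|z|^2)-1 .$$
This function is smooth, p.s.h.\ and negative on $B_2$, and
$(A\,\ddc v)^k\geq\zeta\beta^k$. At a point where $\beta$ is positive definite, we
apply the arithmetic-geometric mean inequality to the eigenvalues of $A\,\ddc v$
with respect to $\beta$. This gives
\begin{equation}\label{amgm}
A\,\ddc v\wedge T\geq A\,\ddc v\wedge\beta^{k-1}\geq\zeta^{1/k}\beta^k
\geq\zeta\beta^k .
\end{equation}
At the other points $\beta^k=0$, and (\ref{amgm}) is trivial.

By the second result quoted above, for every $M>0$,
\begin{equation}\label{tail}
\Leb\big(B_1\cap\{v\leq-M\}\big)\leq Ce^{-\alpha M}.
\end{equation}
In particular, the functions $v$ that arise in this way are bounded in $L^1(B_1)$.
Their pull-backs are negative p.s.h.\ functions on $Y$, bounded in $L^1$ on a fixed
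open set. By the compactness theorem they are bounded in $L^1_\loc(Y)$.

Apply Lemma \ref{lem-mass} to $\Theta=T$ and $u=\max(v,-M)+M$. Here
$\Xi=\ddc(\chi T)$ has integral $\tau$, and $\ddc u=\ddc v$ on $\{v>-M\}$. Hence
\begin{equation}\label{flux}
\int_{\{v>-M\}}\chi\,\ddc v\wedge T\leq\int_Y|v|\,|\Xi|+M\tau\leq C+M\tau .
\end{equation}
On $\{v>-M\}$ we use (\ref{amgm}) and (\ref{flux}). On $\{v\leq-M\}$ we use
(\ref{tail}) and the inequality $\zeta J\leq t$. We obtain
$$A^k-1=\int\zeta\beta^k\leq A\,(C+M\tau)+Ct\,e^{-\alpha M}.$$
Take $M=\alpha^{-1}\log t$ and divide by $A\geq1$.
\end{proof}

\begin{corollary}\label{cor-jac}
Let $X\in\G_{k-1}$ be compact and let $f:B_2^*\to X$ be meromorphic.
\begin{enumerate}
\item If $\tau=0$, in particular if $d^c\Omega$ is exact, then $V$ is bounded.
\item If $J\leq|z|^{-N}$ near $0$ for some $N>0$, then
$V(r)=O(\log^{k/(k-1)}(1/r))$.
\end{enumerate}
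\end{corollary}

\begin{proof}
Let $t\to\infty$ for the first assertion, and take $t=r^{-N}$ for the second.
\end{proof}

For $k=2$, the first assertion is contained in \cite{Iv1}; see also
\cite[Theorem 1.6]{Neji}.

\section{Equidimensional maps}

In this section $\dim X=k$. We construct a cyclic covering of $X$ and show that
the lift of $f$ has finite degree over one of its ends. We then estimate how fast
the preimages of a point approach the origin when the point moves along this end.

\subsection{A cyclic covering}

Our aim is the following result.

\begin{theorem}\label{thm-equi}
Let $X$ be a compact complex manifold of dimension $k\geq2$ and let
$f:B_2^*\to X$ be meromorphic. Then either $V$ is bounded, or there are $c,C>0$
such that for all small $r$
$$c\log\log\frac1r\leq V(r)\leq C\log\frac1r .$$
\end{theorem}

By Gauduchon's theorem, we can choose $\omega$ so that $\Omega:=\omega^{k-1}$ is
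$\ddc$-closed. If $f$ has rank $<k$, then $V=0$. If the closed form $d^c\Omega$ is
exact, then $V$ is bounded by Corollary \ref{cor-jac}. We assume from now on that
$f$ has rank $k$ and that $d^c\Omega$ is not exact.

By Poincar\'e duality, there is a closed real $1$-form $\theta$ on $X$ with
integral periods such that $\int_X\theta\wedge d^c\Omega\neq0$. Multiplying
$\theta$ by a rational number, we arrange that its group of periods is $\Z$ and
that
$$\int_X\theta\wedge d^c\Omega=b\int_X\omega^k\qquad\mbox{with }b>0 .$$
Let $\tX\to X$ be the connected infinite cyclic covering defined by the periods of
$\theta$. Forms on $X$ and their pull-backs to $\tX$ are denoted by the same
letters. A primitive $\ell_0$ of $\theta$ on $\tX$ satisfies
$\ell_0\circ\gamma=\ell_0+1$ for a suitable generator $\gamma$ of the covering
group. Since $X$ is compact, $\ell_0:\tX\to\R$ is proper.

\begin{lemma}\label{lem-heights}
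There are smooth functions $\ell$ and $\ell'$ on $\tX$, differing from $\ell_0$ by
$\gamma$-invariant functions, such that
$$\ddc(\ell\,\Omega)=b\,\omega^k,\qquad\ddc\ell'\wedge\Omega=-b\,\omega^k .$$
Moreover, for small $a>0$,
$$\ddc(e^{-a\ell}\Omega)\leq-\tfrac12\,ab\,e^{-a\ell}\,\omega^k .$$
\end{lemma}

\begin{proof}
The operators $Lu:=\ddc u\wedge\Omega/\omega^k$ and
$L^*u:=\ddc(u\Omega)/\omega^k$ on $X$ are elliptic and adjoint to each other. They
have no term of order zero, because $\ddc\Omega=0$. By the maximum principle, their
kernels consist of the constants. So the image of each is the space of functions
of mean zero.

The form $d^c\ell_0$ and the functions $L\ell_0$, $L^*\ell_0$ descend to $X$. We
have
$$\ddc(\ell_0\Omega)=d(d^c\ell_0\wedge\Omega)+\theta\wedge d^c\Omega ,$$
so $L^*\ell_0$ has mean $b$. For bidegree reasons,
$d^c\ell_0\wedge d\Omega=-\theta\wedge d^c\Omega$. Hence
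$$\ddc\ell_0\wedge\Omega=d(d^c\ell_0\wedge\Omega)-\theta\wedge d^c\Omega ,$$
and $L\ell_0$ has mean $-b$. This gives $\ell$ and $\ell'$. Finally,
$$\ddc(e^{-a\ell}\Omega)=e^{-a\ell}\big(-ab\,\omega^k
+a^2\,d\ell\wedge d^c\ell\wedge\Omega\big),$$
and $d\ell\wedge d^c\ell\wedge\Omega$ descends to the compact manifold $X$.
\end{proof}

Choose a connected open set $W\Subset\tX$ containing $\{0\leq\ell\leq1\}$, and an
integer $N$ with $|\ell|\leq N-1$ on $W$. For $j\in\Z$, put
$$W_j:=\gamma^j(W),\qquad E_j:=\bigcup_{i\geq j}W_i .$$
The sets $E_j$ are open and connected, and $\gamma(E_j)=E_{j+1}$. Moreover,
\begin{equation}\label{ends}
\{\ell\geq j\}\subset E_j\subset\{\ell\geq j-N+1\}.
\end{equation}
Thus $\overline{E}_N\subset E_0$, and $\partial E_N$ is a compact subset of $E_0$.
Each point of $\tX$ belongs to at most $2N$ of the sets $W_j$.

Since $Y$ is simply connected, $q$ lifts to a holomorphic map $\tq:Y\to\tX$. The
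set $\tq(\Sigma)$ is compact. Composing $\tq$ with a power of $\gamma$, we may
assume that
$$\tq(\Sigma)\cap E_0=\emptyset .$$

\subsection{Direct images of p.s.h.\ functions}

Almost every $x\in\tX$ is a regular value of $\tq$. For such $x$ and a function
$u$ on $B_2^*$, put
$$\Lambda u(x):=\sum_{\tq(y)=x}\chi(y)\,u(y),\qquad n:=\Lambda1 .$$
These sums could a priori be infinite. For $u\geq0$ and a form $\mu\geq0$ of top
degree, the change of variables formula gives
\begin{equation}\label{change}
\int_{\tX}(\Lambda u)\,\mu=\int_Y\chi u\,\tq^*\mu .
\end{equation}

\begin{lemma}\label{lem-finite}
The function $n$ is locally integrable on $\tX$, and integrable on
$\tX\setminus E_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-mass} to $u=1$ and $\Theta=\tq^*(e^{-a\ell}\Omega)$, with $a$
as in Lemma \ref{lem-heights}. Using (\ref{change}), we get
$$\tfrac12\,ab\int_{\tX}n\,e^{-a\ell}\,\omega^k\leq\int_Y\chi\,(-\ddc\Theta)
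\leq\int_Y\Xi<\infty .$$
It remains to note that $\ell<0$ outside $E_0$.
\end{proof}

\begin{lemma}\label{lem-push}
There is an integer $m\geq0$ such that $n=m$ almost everywhere on $E_0$. If $u$ is
a bounded continuous p.s.h.\ (resp.\ pluriharmonic) function on $B_2$, then
$\Lambda u$ is equal almost everywhere on $E_0$ to a p.s.h.\ (resp.\
pluriharmonic) function.
\end{lemma}

\begin{proof}
Assume first that $u\geq0$, and define $u_\epsilon$ by (\ref{trunc}). Let $\eta$
be a smooth positive $(k-1,k-1)$-form with compact support in $E_0$. Then
$\tq^*\eta$ vanishes near $\Sigma$, so
$\ddc(\chi\,\tq^*\eta)=\chi\,\tq^*\ddc\eta$. Integrating by parts as in Lemma
\ref{lem-mass}, we find
$$\int_{\tX}(\Lambda u_\epsilon)\,\ddc\eta
=\int_Y\chi\,\ddc u_\epsilon\wedge\tq^*\eta\geq0 .$$
We have $0\leq\Lambda u_\epsilon\leq\|u\|_\infty\,n$. By Lemma \ref{lem-finite} and
dominated convergence, $\Lambda u_\epsilon\to\Lambda u$ in $L^1_\loc$. Hence
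$\ddc\Lambda u\geq0$ on $E_0$.

In particular, $n$ is equal almost everywhere on $E_0$ to a p.s.h.\ function, so
it belongs to $W^{1,1}_\loc(E_0)$. It takes integer values there, since $\chi$ is
$0$ or $1$ outside $\Sigma$. The gradient of a Sobolev function vanishes almost
everywhere on each level set. So $dn=0$, and $n$ is a constant $m$ on the
connected set $E_0$.

Adding a constant to $u$ therefore adds a constant to $\Lambda u$ on $E_0$. This
removes the assumption $u\geq0$. If $u$ is pluriharmonic, apply the result to $u$
and to $-u$.
\end{proof}

Thus almost every $x\in E_0$ has exactly $m$ preimages in $\{|z|\leq1\}$. From now
on, $\Lambda u$ denotes the p.s.h.\ representative on $E_0$.

\subsection{Growth of the volume}

The next two lemmas concern only the end $E_0$. The first gives the upper bound,
and the second gives the lower bound. We write $\osc_Ah:=\sup_Ah-\inf_Ah$.

\begin{lemma}\label{lem-osc}
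There is $0<\kappa<1$ such that every bounded real pluriharmonic function $h$ on
$E_0$ satisfies
$$\osc_{E_{jN}}h\leq\kappa^j\osc_{E_0}h\qquad\mbox{for all }j\geq0 .$$
\end{lemma}

\begin{proof}
For $\epsilon>0$, the function $h-\epsilon\ell'$ tends to $-\infty$ at infinity in
$\overline E_N$. It has no local maximum, because
$\ddc(h-\epsilon\ell')\wedge\Omega=\epsilon b\,\omega^k>0$. So its maximum on
$\overline E_N$ is attained on $\partial E_N$. Letting $\epsilon\to0$, and arguing
in the same way for $-h$, we get
$$\osc_{E_N}h\leq\osc_{\partial E_N}h .$$

Next, there is $\kappa<1$ such that
$\osc_{\partial E_N}h\leq\kappa\,\osc_{E_0}h$ for all $h$. Otherwise there would be
pluriharmonic functions $h_i:E_0\to[0,1]$ whose oscillations on the compact set
$\partial E_N$ tend to $1$. A subsequence would converge locally uniformly to a
pluriharmonic function $E_0\to[0,1]$ taking both values $0$ and $1$. This
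contradicts the maximum principle on the connected set $E_0$.

This proves the case $j=1$. Applying it to the functions $h\circ\gamma^{iN}$ gives
the general case.
\end{proof}

\begin{lemma}\label{lem-harnack}
There is $C>0$ such that every negative p.s.h.\ function $\psi\not\equiv-\infty$ on
$E_0$ satisfies
$$\int_{W_{j+1}}|\psi|\,\omega^k\leq C\int_{W_j}|\psi|\,\omega^k
\qquad\mbox{for all }j\geq N .$$
\end{lemma}

\begin{proof}
Replacing $\psi$ by $\psi\circ\gamma^{j-N}$, we may assume that $j=N$. The sets
$W_N$ and $W_{N+1}$ are relatively compact in $E_0$. By the compactness theorem,
the negative p.s.h.\ functions with $\int_{W_N}|\psi|\,\omega^k=1$ form a bounded
subset of $L^1_\loc(E_0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-equi}]
Let $n_r:=\Lambda{\bf 1}_{\{|z|>r\}}\leq n$. By (\ref{change}) and Lemma
\ref{lem-finite},
\begin{equation}\label{count}
V(r)=\int_{E_0}n_r\,\omega^k+O(1).
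\end{equation}
If $m=0$, then $V$ is bounded. Assume that $m\geq1$.

{\it Upper bound.} Let $w$ be one of the coordinates of $\C^k$, and put
$s_\nu:=\Lambda(w^\nu)$ for $1\leq\nu\leq m$. By Lemma \ref{lem-push}, the real and
imaginary parts of $s_\nu$ are bounded pluriharmonic functions on $E_0$. For each
$\delta>0$, the compact set $\tq(\{\delta\leq|z|\leq1\})$ is disjoint from $E_j$
when $j$ is large, and then $|s_\nu|\leq m\delta$ on $E_j$. So $s_\nu$ tends to $0$
at infinity, and Lemma \ref{lem-osc} gives
$$|s_\nu|\leq C\kappa^j\quad\mbox{on }E_{jN}.$$

For almost every $x\in E_{jN}$, the numbers $s_\nu(x)$ are the power sums of the
values $w_1,\ldots,w_m$ of $w$ at the $m$ preimages of $x$. By Newton's identities,
the elementary symmetric functions of the $w_i$ are $O(\kappa^j)$. Each $w_i$ has
modulus at most $1$ and is a root of the monic polynomial with these coefficients,
up to sign. Hence $|w_i|^m\leq C\kappa^j$.

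This holds for every coordinate, so all the preimages of $x$ satisfy
$|z|\leq C\kappa^{j/m}$. For small $r$ we can therefore choose
$j\leq C\log(1/r)$ such that $n_r=0$ almost everywhere on $E_{jN}$. The set
$E_0\setminus E_{jN}$ is covered by $jN$ translates of $W$, and $n_r\leq m$ on it.
By (\ref{count}), $V(r)\leq C\log(1/r)$.

{\it Lower bound.} Let $\psi$ be the decreasing limit, as $M\to\infty$, of the
p.s.h.\ functions $\Lambda\max(\log|z|,-M)$ on $E_0$. For almost every $x$, the
value $\psi(x)$ is the sum of $\log|z|$ over the $m$ preimages of $x$, and each
term is finite and negative. So $\psi$ is a negative p.s.h.\ function, not
identically $-\infty$.

By Lemma \ref{lem-harnack}, $\int_{W_i}|\psi|\,\omega^k$ grows at most
exponentially with $i$. By Markov's inequality, there is $A>1$ such that, for all
$i\geq N$, we have $|\psi|<A^i$ on a subset of $W_i$ of at least half its volume.
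The preimages of almost every point of this subset satisfy $|z|>\exp(-A^i)$. We
sum over $N\leq i\leq j$ and use the bounded overlap of the $W_i$. For
$r\leq\exp(-A^j)$ this gives
$$\int_{E_0}n_r\,\omega^k\geq c\,(j-N).$$
By (\ref{count}), $V(r)\geq c\log\log(1/r)$ for small $r$.
\end{proof}

\begin{remark}\rm
The upper bound also holds when $X$ is a compact reduced complex space of
dimension $k$, which is the setting of \cite{Iv2}. Indeed, a map of rank $k$ lifts
to a resolution of an irreducible component of $X$. The pull-back of a Hermitian
form of $X$ is dominated by a Hermitian form of this resolution.
\end{remark}

\section{Examples and remarks}

All our examples come from Kato's construction, which we recall first. We then
disprove (\ref{conj}) and show that the estimates of Sections 2 and 3 are sharp.
In this section the maps are defined on $B^*$, where $B:=B_{1/2}$, and $V(r)$ is
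the integral over $\{r<|z|<1/2\}$.

\subsection{Kato manifolds}

Let $\pi:\widehat B\to B$ be a finite, possibly empty, sequence of point blow-ups
above the origin. Let $\sigma$ be a holomorphic embedding of a neighbourhood of
$\overline B$ in $\widehat B$. Assume that $F:=\pi\circ\sigma$ satisfies
$|F(z)|\leq\frac35|z|$ on $B$. We glue the two boundary spheres of
$\widehat B\setminus\sigma(B)$ by means of $\sigma\circ\pi$. The result is a compact
complex manifold $X_F$ \cite{Kato,Dloussky}, and $\widehat B\setminus\sigma(B)$ is
mapped bijectively onto it.

The map $F$ is injective outside $F^{-1}(0)$, and $\bigcap_nF^n(B)=\{0\}$. So each
$z\in B^*$ can be written in exactly one way as $z=F^n(u)$, with $n\geq0$ and
$u\in B\setminus F(B)$. Let $P_F(z)$ be the image of $\pi^{-1}(u)$ in $X_F$. By the
definition of the gluing, $P_F:B^*\to X_F$ is a local biholomorphism. It has the
following properties.
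\begin{enumerate}
\item $P_F\circ F=P_F$ on $\{F\neq0\}$.
\item If $P_F(z)=P_F(z')$, then one of the points $z,z'$ is the image of the other
by an iterate of $F$.
\item The integral of $P_F^*\omega^k$ over $B\setminus F^n(B)$ is
$n\int_{X_F}\omega^k$.
\end{enumerate}

For a holomorphic function $g$ without zeros, we write
$$\langle g\rangle:=i\,\frac{dg\wedge d\overline g}{|g|^2}.$$
When $k=2$, let $R$ be the set of points whose first coordinate has modulus in
$(1/8,1/4)$ and whose second coordinate has modulus in $(0,1/4)$. It is relatively
compact in $B^*$. Since $P_F$ is an immersion, $P_F^*\omega\geq c\,\langle z_1\rangle$
on $R$. In our examples, $F$ is an automorphism of $(\C^*)^2$. Property 1 then gives
\begin{equation}\label{transport}
P_F^*\omega\geq c\,\langle z_1\circ F^{-n}\rangle\quad\mbox{on }F^n(R),
\end{equation}
with a constant $c>0$ independent of $n$.

\subsection{A counterexample}

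Let $k=2$, and denote the coordinates by $(z,w)$. Blow up the origin and use the
chart $(u,v)\mapsto(uv,v)$. For $0<|t|\leq1/4$, put $\sigma(z,w):=(z/t,tw)$. We get
$$F_t(z,w)=(zw,\,tw).$$
The corresponding surface $S_t$ is a parabolic Inoue surface
\cite{Inoue,Dloussky}. We write $P_t:B^*\to S_t$ for the associated map, and we fix
a Gauduchon form $\omega_t$ on $S_t$.

\begin{theorem}\label{thm-counter}
Let $s=1/4$ and $t=\lambda/16$, where $|\lambda|=1$ and $\lambda$ is not a root of
unity. The compact manifold $X:=S_s\times S_t$ belongs to $\G_1$. The map
$f:=(P_s,P_t):B^*\to X$ is an injective holomorphic immersion, and for small $r$
$$V(r)\geq c\log^3\frac1r .$$
In particular, the estimate {\rm(\ref{conj})} is false for $k=2$.
\end{theorem}

Since $f$ is injective, it does not matter here whether the volume of the image is
counted with multiplicity. The idea of the proof is that $P_s$ and $P_t$ each have
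area along a sequence of thin tubes. The tubes of the two families cross each
other, and the multiplicity of a crossing is the difference of the indices.

\begin{lemma}\label{lem-tubes}
For $0<|t|\leq1/4$ and $n\geq1$, put $\zeta_{t,n}:=z\,w^{-n}\,t^{n(n+1)/2}$ and
$$R_{t,n}:=\Big\{\frac18<|\zeta_{t,n}|<\frac14,\quad0<|w|<\frac{|t|^n}{4}\Big\}.$$
For fixed $t$, the sets $R_{t,n}$ are pairwise disjoint subsets of $B^*$. On
$R_{t,n}$ we have $P_t^*\omega_t\geq c\,\langle\zeta_{t,n}\rangle$, with $c>0$
independent of $n$.
\end{lemma}

\begin{proof}
By induction, $F_t^n(z,w)=(zw^nt^{n(n-1)/2},\,t^nw)$. Hence
$F_t^{-n}=(\zeta_{t,n},\,t^{-n}w)$ and $R_{t,n}=F_t^n(R)$. The inequality is
(\ref{transport}).

For $n<n'$ we have
$$\frac{\zeta_{t,n'}}{\zeta_{t,n}}=\prod_{l=n+1}^{n'}\frac{t^l}{w}.$$
On $R_{t,n'}$, each factor has modulus greater than $4$. On $R_{t,n}\cap R_{t,n'}$,
the quotient would have modulus less than $2$. So this intersection is empty.
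\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
The form $\omega:=\omega_s+\omega_t$ on $X$ is Hermitian and $\ddc$-closed, so
$X\in\G_1$. The map $f$ is an immersion because $P_s$ is. Suppose that two distinct
points $(z,w)$ and $(z',w')$ have the same image. By property 2, $w$ and $w'$ are
not zero, and $w'/w=s^j=t^{j'}$ for non-zero integers $j,j'$. This is impossible,
since $\lambda$ is not a root of unity. So $f$ is injective.

Let $m$ and $d$ be positive integers with $m/4\leq d\leq m/2$, and put $n:=m+d$.
Consider
$$Q_{m,n}:=\Big\{(z,w)\in(\C^*)^2:\ \frac18<|\zeta_{s,m}|<\frac14,\quad
\frac18<|\zeta_{t,n}|<\frac14\Big\}.$$
On this set, the quotient
$$\zeta_{s,m}/\zeta_{t,n}=w^d\,s^{m(m+1)/2}\,t^{-n(n+1)/2}$$
has modulus between $1/2$ and $2$. Write $|w|=4^{-x}$. Then $|x-x_0|<1/2$, where
$$x_0=\frac{n(n+1)-\frac12m(m+1)}{d}=\frac{m(m+1)}{2d}+2m+d+1 .$$
Since $d\leq m/2$, we have $m(m+1)\geq2d^2+d$, and so $x>2n+1$. Since
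$m/4\leq d\leq m/2$, we also have $x<5m+4$. The first inequality says that
$|w|<|t|^n/4$, and this implies $|w|<s^m/4$. Therefore
\begin{equation}\label{incl}
Q_{m,n}\subset R_{s,m}\cap R_{t,n}\cap\{|w|>4^{-5m-4}\}.
\end{equation}
By Lemma \ref{lem-tubes}, the sets $Q_{m,n}$ are pairwise disjoint. On $Q_{m,n}$ we
have
$$f^*\omega^2\geq2\,P_s^*\omega_s\wedge P_t^*\omega_t
\geq c\,\langle\zeta_{s,m}\rangle\wedge\langle\zeta_{t,n}\rangle .$$
The monomial map $(\zeta_{s,m},\zeta_{t,n})$ is a covering of $(\C^*)^2$ of degree
$n-m=d$, and $Q_{m,n}$ is the full preimage of a fixed product of two annuli. It
follows that
$$\int_{Q_{m,n}}f^*\omega^2\geq c\,d,$$
with $c$ independent of $m$ and $d$. By (\ref{incl}), for large $M$,
$$V(4^{-5M-4})\geq c\sum_{m\leq M}\ \sum_{m/4\leq d\leq m/2}d\geq c'M^3 .$$
Since $V$ is monotone, the theorem follows.
\end{proof}

\subsection{Sharpness of the estimates}

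The Hopf projection shows that the upper bound in Theorem \ref{thm-equi} is
attained in every dimension. The same is true of the lower bound.

\begin{example}\label{ex-slow}\rm
Blow up the origin of $\C^k$ and use the chart
$z=(u_1,u_1u_2,\ldots,u_1u_k)$. Blow up the origin of this chart and use the chart
$u=(v_1v_2,v_2,v_2v_3,\ldots,v_2v_k)$. Taking the last chart as $\sigma$, we get
$$F(z)=(z_1z_2,\ z_1z_2^2,\ z_1z_2^2z_3,\ \ldots,\ z_1z_2^2z_k).$$
We have $|F(z)|\leq|z|^2$ on $B$, so $|z|\leq2^{-2^n}$ on $F^n(B)$. By property 3,
the function $V$ associated with $P_F$ is unbounded and satisfies
$V(r)\leq C\log\log(1/r)$.

For $k=2$, this is a holomorphic map to a surface. Its period is not zero, by
Corollary \ref{cor-jac}, and $V(r)=o(\log(1/r))$. This answers
\cite[Question 8.3]{Neji} in the negative.
\end{example}

Finally, when $k=2$, the exponent $2$ in Theorem \ref{thm-jac} and Corollary
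\ref{cor-jac} cannot be lowered.

\begin{example}\label{ex-tame}\rm
Let $k=2$ and $F(z)=(z_1z_2,z_1z_2^2)$, as in Example \ref{ex-slow}. Let $P_H$ be
the projection onto the Hopf surface $H$, with the metric
$\omega_H=i\sum dz_j\wedge d\overline z_j/|z|^2$. Put $f:=(P_F,P_H)$. The target
$X_F\times H$ belongs to $\G_1$. We claim that $J$ is bounded near $0$ by a power
of $1/|z|$, and that $V(r)\geq c\log^2(1/r)$. We shall use the inequalities
\begin{equation}\label{cusp}
|z_1|^2\leq|z_2|\leq|z_1|\quad\mbox{on }F(B).
\end{equation}

We first bound the derivative. Clearly $\|dP_H(z)\|\leq C/|z|$. Write $z=F^n(u)$
with $u\in B\setminus F(B)$. Then $|u|\geq|z|$. The Jacobian determinant of $\pi$
vanishes only on $\pi^{-1}(0)$. So the \L ojasiewicz inequality gives
$\|dP_F(u)\|\leq C|u|^{-N}$, for some $N$ independent of $u$. If $n\geq1$, the map
$F^{-n}$ is monomial, with exponents of absolute value at most $3^n$. By
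(\ref{cusp}),
$$\|dF^{-n}(z)\|\leq C\,3^n/\min(|z_1|,|z_2|)\leq C\,3^n|z|^{-2}.$$
Moreover $3^n\leq C/|z|$, because $|z|\leq2^{-2^n}$. Since $P_F=P_F\circ F^{-n}$
near $z$, we get $\|dP_F(z)\|\leq C|z|^{-N-3}$. This proves the first claim.

For $n\geq1$, the first coordinate of $z=F^n(u)$ is $z_1=u_1^{a_n}u_2^{b_n}$. The
exponents are Fibonacci numbers, with $a_n\leq b_n$ and $b_n<b_{n+1}\leq3b_n$. Let
$R':=\{1/8<|u_1|,|u_2|<1/4\}\subset R$. On $F^n(R')$ we have
$|z_1|>8^{-2b_n}$, and $\omega_H\geq\frac12\langle z_1\rangle$ by (\ref{cusp}).
Together with (\ref{transport}), this gives
$$V(8^{-2b_n})\geq c\int_{R'}\langle u_1\rangle\wedge
\langle u_1^{a_n}u_2^{b_n}\rangle
=c\,b_n^2\int_{R'}\langle u_1\rangle\wedge\langle u_2\rangle .$$
Since $b_{n+1}\leq3b_n$, the second claim follows.
\end{example}

\begin{remark}\rm
Two questions are not answered here. For $k=2$ and $X\in\G_1$, we do not know
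whether $V(r)=O(\log^3(1/r))$ always holds. For $\dim X>k\geq3$, we do not know
whether (\ref{conj}) can fail. By Corollary \ref{cor-jac}, the Jacobian of a
counterexample could not be bounded by any power of $1/|z|$.
\end{remark}

\end{document}
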